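\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Mnn}{\mathbb M^n_{\rm sym}}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\Cc}{\mathbf C}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ks}{\mathcal K_{\rm sm}}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\E}{\mathrm E}
\newcommand{\de}{\,\mathrm d}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
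\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness and non--uniqueness in perfect plasticity]{Uniqueness and non--uniqueness in dynamical perfect plasticity with dissipative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal restriction on the unbounded directions of the stress constraint set which makes dynamical perfect plasticity with dissipative boundary conditions well posed. If none of these directions is a singular matrix, well--posedness holds on every Lipschitz domain, for non symmetric boundary matrices, and for all data of finite energy. Conversely, in each dimension $n\ge2$ and for each singular matrix $\Lambda\ne0$, we construct a constraint set whose only unbounded direction is $\Lambda$, a $C^1$ domain, and smooth data with two distinct variational solutions, both entropic--dissipative. In particular, uniqueness fails for general convex constraints.
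\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with uniqueness in small--strain dynamical perfect plasticity. The body occupies a bounded open set $\Omega\subset\Rn$, and its stress is confined to a closed convex set $\K\subset\Mnn$ with support function $H$. The displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$ solve
\begin{equation}\label{eq:model}
\ddot u-\diver\sigma=f,\qquad \E u=e+p,\qquad \sigma=\A e\in\K,\qquad \sigma:\dot p=H(\dot p)
\end{equation}
in $\Omega\times(0,T)$. We impose initial conditions and the dissipative boundary condition
\begin{equation}\label{eq:bc}
S\dot u+\sigma\nu=0\quad\text{on }\dom\times(0,T),
\end{equation}
where $S$ is a coercive matrix field. This condition has to be relaxed, since the body may slip plastically along its boundary.

The Dirichlet problem for \eqref{eq:model} was solved in \cite{AL} for cylindrical sets $\K$, and in \cite{BMo} for general ones. Conditions such as \eqref{eq:bc} come from Friedrichs' theory \cite{F}. Entropic formulations of Friedrichs' systems were introduced in \cite{DLS} for convex constraints and in \cite{MDS} for boundary value problems. They were applied to anti--plane plasticity by Babadjian and Mifsud \cite{BMi}, and to the full system by Babadjian and Crismale \cite{BC}, whose work is our starting point. The main results of \cite{BC} state that, for every Lipschitz domain, every $\K$, symmetric $S$ and regular compatible data, there is a unique \emph{variational solution}, and that it is the only \emph{entropic--dissipative solution} which is Lipschitz in time. Babadjian and Llerena \cite{BL} then obtained mixed boundary conditions as limits of these solutions.

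One would like this well--posedness to hold for all $\K$, all coercive $S$ and all data of finite energy. We show that it depends on the recession cone $\K_\infty$ of $\K$. Our results are the following.
\begin{enumerate}
\item In Theorem~\ref{thm:pos} we prove well--posedness when $\K_\infty$ contains no nonzero singular matrix, and also under a dual condition. The domain is Lipschitz and $S$ need not be symmetric. Entropic--dissipative solutions are unique in $L^2$, with no time regularity. The von Mises, Tresca and Mohr--Coulomb models are covered.
\item In Theorem~\ref{thm:neg} we prove that one singular direction in $\K_\infty$ can destroy the uniqueness of both kinds of solutions. This happens in every dimension $n\ge2$, on a $C^1$ domain, for every $\A$ and $S$, with $f=0$ and smooth compactly supported data.
\end{enumerate}
Together they give the necessary and sufficient condition of Corollary~\ref{cor:iff}.

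The second result shows that the uniqueness assertions of \cite[Theorem~4.5 and Corollary~5.4]{BC} need an additional hypothesis. (All statements of \cite{BC} are quoted from its arXiv version.) Their proof rests on \cite[Proposition~4.11]{BC}, and through it on \cite[Lemma~4.10]{BC}. That lemma uses the $L^2$--continuity of $z\mapsto\int_\dom H((z-u)\odot\nu)$, which may fail when $H$ takes the value $+\infty$.

\medskip

Both theorems come from an approximation problem raised in the introduction of \cite{BC}: can a $\K$--valued stress with $\diver\sigma\in L^2(\Omega)$ and $\sigma\nu\in L^2(\dom)$ be approximated by smooth $\K$--valued stresses, with convergence of the tractions in $L^2(\dom)$? The unconstrained analogue for vector fields is due to Costabel and Dauge \cite{CD}.

Our positive answer rests on a maximal function estimate of the stress in terms of its traction. The singular matrices form the wave cone of the divergence, and convex cones avoiding a wave cone also appear in the higher integrability results of \cite{ADHRS,GRS}. The polynomial projections that we use are a standard device, see \cite{VS}.

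For the negative answer we build a stress and a velocity which violate the integration by parts inequality, as in Zhikov's examples of the Lavrentiev phenomenon \cite{Zh}. The boundary is roughened by an infinite lamination, in the spirit of \cite{CFM}. At each generation the force is divided and the velocity is multiplied by a large factor, and almost all the power passes to a smaller part of the boundary. In the limit, a positive power is absorbed on an $\hn$--negligible set. The link with the evolution problem is made through the velocity--stress formulation of \cite{DL} and the theory of maximal monotone operators \cite{Br}.

\medskip

Section~2 fixes the notation, and Section~3 contains the definitions and the main statements. The approximation theorem is proved in Section~4 and the counterexample to approximation in Section~5. Section~6 deals with variational solutions and proves non--uniqueness. Section~7 deals with entropic--dissipative solutions and proves well--posedness.

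\section{Notation and preliminaries}

\subsection{Linear algebra and convex analysis}
We write $\Mnn$ for the symmetric matrices, with the scalar product $\sigma:\tau$, and $a\odot b=(a\otimes b+b\otimes a)/2$. Throughout, $n\ge2$, $\Omega\subset\Rn$ is a bounded Lipschitz open set with outer normal $\nu$, and $\K\subset\Mnn$ is closed and convex, with $0$ in its interior. We set
$$H(q):=\sup_{\tau\in\K}\tau:q,\qquad \K_\infty:=\{\tau:\ t\tau\in\K\text{ for all }t\ge0\}.$$
If $H(q)<\infty$, then $\tau:q\le0$ for all $\tau\in\K_\infty$. For a measure $\pi$ we put $H(\pi):=H(\mathrm d\pi/\mathrm d|\pi|)\,|\pi|$. Integrals with no indicated measure are taken with respect to $\mathcal L^n$ on $\Omega$ and $\hn$ on $\dom$.

\subsection{Functional spaces}
We use the space $BD(\Omega)$, its trace in $L^1(\dom)$ and its Green formula \cite{Bab}. We consider the Hilbert space
$$\XX:=\{\sigma\in L^2(\Omega;\Mnn):\ \diver\sigma\in L^2(\Omega;\Rn),\ \sigma\nu\in L^2(\dom;\Rn)\}$$
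and its closed convex subsets
$$\KK:=\{\sigma\in\XX:\ \sigma\in\K\text{ a.e.}\},\qquad \Ks:=\text{the closure of $C^\infty(\Ob;\K)$ in $\XX$}.$$
A \emph{triple} is an element $V=(v,\eta,w)$ of $L^2(\Omega;\Rn)\times L^2(\Omega;\Mnn)\times L^2(\dom;\Rn)$. It acts on $\XX$ by
$$\langle V,\tau\rangle:=\int_\dom w\cdot\tau\nu-\int_\Omega v\cdot\diver\tau-\int_\Omega\eta:\tau .$$
Every continuous linear form on $\XX$ is of this type. For $v\in H^1(\Omega;\Rn)$, the triple $(v,\E v,v)$ gives the zero form. If $v\in BD(\Omega)$, we define a measure on $\Ob$ by
$$\pi_V:=\E v-\eta\ \text{ in }\Omega,\qquad \pi_V:=(w-v)\odot\nu\,\hn\ \text{ on }\dom.$$
The stress--strain duality $[\sigma:\E v-\eta]$ of \cite{KT} is the distribution $\varphi\mapsto\langle V,\varphi\sigma\rangle$, $\varphi\in C_c^\infty(\Omega)$.

\begin{lemma}\label{lem:dual}
If $V$ is bounded above on $\Ks$, then $v\in BD(\Omega)$. Whenever $v\in BD(\Omega)$,
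\begin{equation}\label{eq:dual}
\langle V,\tau\rangle=\int_{\Ob}\tau:\mathrm d\pi_V\quad\text{for }\tau\in C^1(\Ob;\Mnn),\qquad \sup_{\tau\in\Ks}\langle V,\tau\rangle=H(\pi_V)(\Ob).
\end{equation}
If this supremum is finite, the set of all $\sigma\in\KK$ such that $\sigma\nu\in\overline{\K\nu}$ a.e.\ on $\dom$ and
\begin{equation}\label{eq:CI}
\langle V,\varphi\sigma\rangle\le\int_\Omega\varphi\de H(\pi_V)+\int_\dom\varphi\,\sigma\nu\cdot(w-v)\qquad\text{for all }0\le\varphi\in C^\infty(\Ob)
\end{equation}
is convex, closed in $\XX$, and contains $\Ks$.
\end{lemma}

\begin{proof}
Since $\K$ contains a ball, testing with compactly supported fields shows that $\E v-\eta$ is a bounded measure. The first formula in \eqref{eq:dual} is Green's formula, and the second is the dual representation of a convex function of a measure \cite{DT}. They give \eqref{eq:CI} for smooth $\sigma$. If $\sigma\nu\in\overline{\K\nu}$, then
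\begin{equation}\label{eq:maj}
\sigma\nu\cdot(w-v)\le H((w-v)\odot\nu)\in L^1(\dom).
\end{equation}
So the last integral in \eqref{eq:CI} is defined in $[-\infty,\infty)$, and closedness follows from Fatou's lemma.
\end{proof}

\subsection{Maximal monotone operators}\label{ss:mm}
We use the following facts from \cite[Chapters~II--IV]{Br}. A monotone operator $\mathcal A$ in a Hilbert space is maximal if $\mathrm{Id}+\mathcal A$ is onto. In that case, for $U_0\in D(\mathcal A)$ and $F\in W^{1,1}(0,T)$, the problem $\dot U+\mathcal AU\ni F$, $U(0)=U_0$ has a unique Lipschitz solution, and two solutions satisfy
\begin{equation}\label{eq:contr}
\|U(t)-\hat U(t)\|\le\|U_0-\hat U_0\|+\int_0^t\|F-\hat F\|\de s.
\end{equation}
For $F=0$ this defines a semigroup of contractions on $\overline{D(\mathcal A)}$, and the semigroup determines $\mathcal A$.

\section{Description of the model}

\subsection{Variational and entropic--dissipative solutions}
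Our hypotheses are the following.

\smallskip\noindent$(H_1)$ {\bf Reference configuration.} $\Omega\subset\Rn$, $n\ge2$, is a bounded Lipschitz open set.

\smallskip\noindent$(H_2)$ {\bf Elasticity.} $\A$ is a symmetric positive definite linear map on $\Mnn$.

\smallskip\noindent$(H_3)$ {\bf Plasticity.} $\K\subset\Mnn$ is closed and convex, and $0$ is an interior point.

\smallskip\noindent$(H_4)$ {\bf Boundary matrix.} $S\in L^\infty(\dom;\R^{n\times n})$ and $Sz\cdot z\ge c|z|^2$ for some $c>0$. We set $S_1:=(S+S^T)/2$ and $Q(y):=\frac14S_1^{-1}y\cdot y$.

\smallskip\noindent$(H_5)$ {\bf Regular data.} $f\in W^{1,1}(0,T;L^2(\Omega;\Rn))$, $u_0,v_0\in H^1(\Omega;\Rn)$, $\sigma_0=\A e_0\in\KK$, $p_0=\E u_0-e_0$, and $Sv_0+\sigma_0\nu=0$ on $\dom$.

\smallskip
The energy space is $\mathbb H:=L^2(\Omega;\Rn\times\Mnn)$. For $U=(v,\sigma)$ we write $|U|^2:=|v|^2+\A^{-1}\sigma:\sigma$ and $\|U\|^2:=\int_\Omega|U|^2$. The next two definitions are those of \cite{BC}, written so as to allow for non symmetric $S$.

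\begin{definition}\label{def:var}
A \emph{variational solution} consists of
$$u\in W^{2,\infty}(0,T;L^2)\cap C^{0,1}([0,T];BD(\Omega)),\quad e\in W^{1,\infty}(0,T;L^2),\quad p\in C^{0,1}([0,T];\mathcal M_b(\Omega;\Mnn)),$$
with $\sigma:=\A e\in L^\infty(0,T;\XX)$, such that, setting $w:=-S^{-1}\sigma\nu$:
\begin{enumerate}
\item $(u,\dot u,e,p)(0)=(u_0,v_0,e_0,p_0)$, $\E u=e+p$, $\ddot u-\diver\sigma=f$ and $\sigma\in\K$;
\item $H(\dot p(t))=[\sigma(t):\dot p(t)]$ in $\Omega$ for a.e.\ $t$;
\item $\sigma\nu\in\overline{\K\nu}$ and $H((w-\dot u)\odot\nu)=\sigma\nu\cdot(w-\dot u)$ a.e.\ on $\dom\times(0,T)$;
\item for all $t\in[0,T]$, with $U=(\dot u,\sigma)$,
$$\frac12\|U(t)\|^2+\int_0^t\Big(H(\dot p)(\Omega)+\int_\dom\big(H((w-\dot u)\odot\nu)+Sw\cdot w\big)\Big)\de s=\frac12\|U(0)\|^2+\int_0^t\!\!\int_\Omega f\cdot\dot u\de s.$$
\end{enumerate}
\end{definition}

\begin{remark}
Let $S$ be symmetric. Condition (3) says that $w-\dot u$ is normal to $\overline{\K\nu}$ at $\sigma\nu$. Equivalently, $-\sigma\nu$ is the projection of $S\dot u$ onto $-\overline{\K\nu}$ for the scalar product $S^{-1}$. It also implies that $w$ minimizes $z\mapsto\frac12Sz\cdot z+H((z-\dot u)\odot\nu)$. If $\psi(x,\dot u)$ denotes the minimum, the boundary integrand in (4) is $\psi(x,\dot u)+\frac12S^{-1}\sigma\nu\cdot\sigma\nu$. We thus recover \cite[Definition~4.2]{BC}.
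\end{remark}

\begin{definition}\label{def:ent}
Let $U_0\in L^2(\Omega;\Rn\times\K)$ and $f\in L^2(\Omega\times(0,T);\Rn)$. An \emph{entropic--dissipative solution} is a function $U=(v,\sigma)\in L^2(\Omega\times(0,T);\Rn\times\K)$ such that
\begin{multline}\label{eq:ent}
\int_0^T\!\!\int_\Omega\Big(\frac12|U-\xi|^2\partial_t\varphi-(\sigma-\tau):((v-z)\odot\nabla\varphi)+f\cdot(v-z)\varphi\Big)\de t\\
+\frac12\int_\Omega|U_0-\xi|^2\varphi(0)+\int_0^T\!\!\int_\dom Q(\tau\nu+Sz)\,\varphi\de t\ge0
\end{multline}
for all constants $\xi=(z,\tau)\in\Rn\times\K$ and all $0\le\varphi\in C_c^\infty(\Rn\times[0,T))$.
\end{definition}

In \cite[Definition~5.1]{BC}, $U$ is also required to belong to $W^{1,\infty}(0,T;\mathbb H)$.

\subsection{Main results}
We consider two conditions on the recession cone:
\begin{itemize}
\item[$(R_1)$] $\K_\infty$ contains no singular matrix other than $0$;
\item[$(R_2)$] $\K_\infty\xi=\Rn$ for every unit vector $\xi$.
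\end{itemize}

\begin{theorem}\label{thm:pos}
Assume $(H_1)$--$(H_4)$, and either $(R_1)$ or $(R_2)$.
\begin{enumerate}
\item For all $U_0\in L^2(\Omega;\Rn\times\K)$ and $f\in L^2(\Omega\times(0,T);\Rn)$ there is exactly one entropic--dissipative solution. It belongs to $C([0,T];\mathbb H)$, and any two such solutions satisfy \eqref{eq:contr} with $F=(f,0)$.
\item Under $(H_5)$ there is exactly one variational solution, and $(\dot u,\sigma)$ is the entropic--dissipative solution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:neg}
Let $n\ge2$ and let $\Lambda\in\Mnn\setminus\{0\}$ be singular. There exist a set $\K$ satisfying $(H_3)$, with $\K_\infty=\{t\Lambda:t\ge0\}$, and a bounded domain $\Omega$ of class $C^1$, with the following property. For every $\A$ and $S$ satisfying $(H_2)$ and $(H_4)$, and every $T>0$, there is $(v_0,\sigma_0)\in C_c^\infty(\Omega;\Rn\times\K)$ for which the problem with $u_0=0$ and $f=0$ has two variational solutions. The corresponding pairs $(\dot u,\sigma)$ are distinct entropic--dissipative solutions in $W^{1,\infty}(0,T;\mathbb H)$.
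\end{theorem}

\begin{corollary}\label{cor:iff}
For a closed convex cone $\Cc\subset\Mnn$, the following are equivalent:
\begin{enumerate}
\item $\Cc$ contains no nonzero singular matrix;
\item variational solutions are unique whenever $(H_1)$--$(H_5)$ hold and $\K_\infty\subset\Cc$;
\item entropic--dissipative solutions are unique whenever $(H_1)$--$(H_4)$ hold and $\K_\infty\subset\Cc$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition $(R_1)$ holds for bounded sets and for cylinders with $\K_\infty=\R\,\mathrm I$, such as those of von Mises and Tresca. It holds for the Mohr--Coulomb sets with friction angle in $(0,\pi/2)$, whose nonzero recession directions are negative definite. The Drucker--Prager set $\{|\tau_D|+\alpha\tr\tau\le1\}$ satisfies $(R_1)$ if $0\le\alpha<(n(n-1))^{-1/2}$, and $(R_2)$ if $\alpha>(n(n-1))^{-1/2}$.

Corollary~\ref{cor:iff} does not decide uniqueness for each individual set violating both conditions, for instance the Drucker--Prager set with the critical $\alpha$. We also do not know whether Theorem~\ref{thm:neg} holds with a $C^2$ domain.
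\end{remark}

\section{Approximation of admissible stresses}

\begin{theorem}\label{thm:dens}
Every bounded $\sigma\in\KK$ belongs to $\Ks$. If $(R_1)$ or $(R_2)$ holds, then $\KK=\Ks$.
\end{theorem}

\subsection{Some technical results}
Functions on $\Omega$ are extended by zero. For a bounded measure $\mu$, a function $F\in L^1$ and $x\in\dom$, we set
$$\MM\mu(x):=\sup_{r>0}r^{1-n}|\mu|(B_r(x)),\qquad \mathcal NF(x):=\sup_{r>0}r^{-n}\int_{B_r(x)}|F|.$$
If $\mu$ is the sum of an $L^2(\Omega)$ density and an $L^2(\dom)$ density, then $\MM\mu\in L^2(\dom)$. To see this, integrate the first density along the vertical lines of a graph chart and apply the Hardy--Littlewood theorem in $\R^{n-1}$.

Cover $\Ob$ by finitely many open sets $W_i$ for which there are balls $D_i$ such that, for small $h>0$,
$$x+hD_i\subset\Omega\ \text{ if }x\in W_i\cap\Ob,\qquad x-hD_i\subset\Rn\setminus\Ob\ \text{ if }x\in W_i\cap\dom.$$
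Fix a subordinate partition of unity $(\phi_i)$ and probability densities $\varrho_i\in C^\infty_c(D_i)$. We put $z^{h,i}(x):=\int z(x+hy)\varrho_i(y)\de y$, and use the same notation for measures.

\begin{lemma}\label{lem:ell}
Let $\mathcal B(D)$ be a homogeneous first order operator with constant coefficients whose symbol is injective at every $\xi\ne0$. Let $z\in L^1$ vanish outside $\Omega$ and satisfy $\mathcal B(D)z=\mu+\diver F$ in $\Rn$, with $\mu$ and $F$ compactly supported. Then, for small $h$,
$$|z^{h,i}|\le C(\MM\mu+\mathcal NF)\quad\text{on }W_i\cap\dom.$$
\end{lemma}

\begin{proof}
The symbol has a smooth left inverse, homogeneous of degree $-1$. Hence $z=G*\mathcal B(D)z$, where $G$ is smooth outside $0$ and homogeneous of degree $1-n$. Put $\psi(y):=\varrho_i(-y)-\varrho_i(y)$ and $\psi_h:=h^{-n}\psi(\cdot/h)$. Since $z=0$ outside $\Omega$, we have $z^{h,i}=\psi_h*z$ on $W_i\cap\dom$. Since $\int\psi=0$,
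$$|G*\psi_h(y)|\le\frac{Ch}{(h+|y|)^n},\qquad|\nabla G*\psi_h(y)|\le\frac{Ch}{(h+|y|)^{n+1}}.$$
We conclude by summing over dyadic annuli.
\end{proof}

\begin{lemma}\label{lem:bar}
Let $\mathcal P(D)$ be a homogeneous operator of order $d$ with constant coefficients, and let $O$ be an open convex cone in its target space which meets the range of $\mathcal P(\xi)$ for every unit $\xi$. There are $c,C>0$ and a compact set $O'\subset O$ such that, for $x\in\dom$ and small $r$, some $\Psi\in C_c^{d+1}(B_{5r}(x))$ satisfies $|D^m\Psi|\le Cr^{d-m}$ for $m\le d$ and
$$\mathcal P(D)\Psi=\vartheta b\ \text{ in }\Ob,\qquad b(y)\in O',\quad 0\le\vartheta\le1,\quad\vartheta\ge c\ \text{ in }B_r(x)\cap\Ob.$$
\end{lemma}

\begin{proof}
For some $\rho_0>0$ depending on $\Omega$, there is $x^*\in B_r(x)$ at distance at least $4\rho_0r$ from $\Omega$. A partition of unity on the sphere gives a smooth map $a$ with $\mathcal P(-\xi)a(\xi)\in O$. Let $\Psi_0(y):=k^{-d}(1-|y|)_+^k\,a(\hat y)$ for $|y|\ge\rho_0$, where $\hat y=y/|y|$, and extend it smoothly to $B_{\rho_0}$. By Leibniz' rule,
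$$\mathcal P(D)\Psi_0=(1-|y|)_+^{k-d}\big(\mathcal P(-\hat y)a(\hat y)+O(1/k)\big)\quad\text{for }|y|\ge\rho_0.$$
Fix $k$ large and take $\Psi(y):=(4r)^d\Psi_0((y-x^*)/4r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dens}}
Let $\sigma\in\KK$.

\medskip\noindent{\it Step 1: Bounded stresses.}
The fields $\sigma_h:=\sum_i\phi_i\sigma^{h,i}$ belong to $C^\infty(\Ob;\K)$, and $(\sigma_h,\diver\sigma_h)\to(\sigma,\diver\sigma)$ in $L^2(\Omega)$. If they are bounded in $L^2(\dom)$, they converge weakly in $\XX$. Then $\sigma\in\Ks$, since $\Ks$ is weakly closed. This applies in particular if $\sigma$ is bounded.

\medskip\noindent{\it Step 2: Condition $(R_1)$.}
In $\Rn$, the divergence $\mu$ of the zero extension of $\sigma$ is $\diver\sigma$ in $\Omega$ and $-\sigma\nu\,\hn$ on $\dom$. Thus $\MM\mu\in L^2(\dom)$.

Let $L:=\K_\infty\cap(-\K_\infty)$ and $\K':=\K\cap L^\perp$. Then $\K=L+\K'$, and the cone $\K'_\infty$ contains no line. Write $\sigma=\sigma_L+\sigma'$ accordingly, and let
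$$O:=\{b\in L^\perp:\ b:\tau>0\text{ for all }\tau\in\K'_\infty\setminus\{0\}\}.$$
By $(R_1)$, the map $\beta_\xi:L\to\Rn$, $\tau\mapsto\tau\xi$, is injective for $\xi\ne0$. Let $R(\xi)$ be $\det(\beta_\xi^T\beta_\xi)$ times the orthogonal projection onto $(L\xi)^\perp$, with $R=\mathrm I$ if $L=\{0\}$. By Cramer's rule, $R$ is a homogeneous polynomial. The operator $\mathcal P(D):=\E\,R(D)$ has symbol $a\mapsto(R(\xi)a)\odot\xi$, with values in $L^\perp$.

Again by $(R_1)$, we have $\tau\xi\notin L\xi$ for $\tau\in\K'_\infty\setminus\{0\}$. Separating $L\xi$ from the image of a compact base of $\K'_\infty$, we find $a\perp L\xi$ with $a\odot\xi\in O$. So Lemma~\ref{lem:bar} applies. By compactness, $b:\tau\ge c|\tau|-C$ for $b\in O'$ and $\tau\in\K'$. The field $\zeta:=R(D)\Psi$ satisfies $|\zeta|\le Cr$, and therefore
$$c\int_{B_r(x)}|\sigma'|-Cr^n\le\int_\Omega\sigma:\E\zeta=-\int\zeta\cdot\mathrm d\mu\le Cr\,|\mu|(B_{5r}(x)).$$
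Hence $\mathcal N\sigma'\le C(1+\MM\mu)$, with $C$ depending on $\sigma$ because of the large radii.

The divergence has injective symbol on $L$--valued fields, and $\diver\sigma_L=\mu-\diver\sigma'$. Lemma~\ref{lem:ell} gives $|\sigma_L^{h,i}|\le C(1+\MM\mu)$ on $W_i\cap\dom$. Since $|(\sigma')^{h,i}|\le C\mathcal N\sigma'$, Step~1 applies.

\medskip\noindent{\it Step 3: Condition $(R_2)$.}
By the Hahn--Banach theorem and Lemma~\ref{lem:dual}, it suffices to show that $\langle V,\sigma\rangle\le H(\pi)(\Ob)$ whenever $v\in BD(\Omega)$ and $H(\pi)(\Ob)<\infty$, where $\pi=\pi_V$. By $(R_2)$, $H(a\odot\nu)=\infty$ for $a\ne0$. So $v=w$ on $\dom$, and $\pi$ is concentrated in $\Omega$.

Let $Y$ be the span of $\K_\infty$, $P_Y$ the orthogonal projection onto $Y$, and $O$ the interior of $\K_\infty$ in $Y$. The map $\beta_\xi:Y\to\Rn$, $\tau\mapsto\tau\xi$, sends $O$ onto $\Rn$ by \cite[Theorem~6.6]{Rock}. In particular $O$ meets $\ker\beta_\xi$. Let $\mathcal P(\xi)$ be $\det(\beta_\xi\beta_\xi^T)$ times the orthogonal projection onto $\ker\beta_\xi$. Lemma~\ref{lem:bar} gives a bounded divergence free field $\tau=\mathcal P(D)\Psi$. If $b\in O'$ and $H(q)<\infty$, then $b:q\le-c|P_Yq|$. Thus \eqref{eq:dual} yields
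$$c\,|P_Y\pi|(B_r(x))\le-\langle V,\tau\rangle\le C\int_{\dom\cap B_{5r}(x)}|w|+C\int_{B_{5r}(x)}|\eta|,$$
so that $\MM(P_Y\pi)\in L^2(\dom)$. In $\Rn$, the zero extension of $v$ satisfies $\E v=\eta+\pi-w\odot\nu\,\hn|_\dom$. The operator $P_Y\E$ has injective symbol. By Lemma~\ref{lem:ell}, $\phi_iv^{h,i}$ is bounded in $L^2(\dom)$.

Put $V^{h,i}:=(v^{h,i},\eta^{h,i},v^{h,i})$. For $\tau\in\XX$, Green's formula gives
$$\langle V^{h,i},\phi_i\tau\rangle=\int_\Omega\phi_i\,\tau:\pi^{h,i}.$$
For smooth $\tau$ the right--hand side tends to $\int_\Omega\phi_i\tau:\mathrm d\pi=\langle V,\phi_i\tau\rangle$. The tractions of smooth fields are dense in $L^2(\dom;\Rn)$, because $a\odot\nu=0$ only if $a=0$. Hence $\phi_iv^{h,i}\rightharpoonup\phi_iw$ in $L^2(\dom)$. Taking now $\tau=\sigma$ and using Jensen's inequality,
$$\langle V,\phi_i\sigma\rangle\le\limsup_{h\to0}\int_\Omega\phi_i\,H(\pi)^{h,i}\le\int_\Omega\phi_i\de H(\pi).$$
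Summing over $i$ completes the proof. \qed

\section{A stress which cannot be approximated}

\begin{theorem}\label{thm:gap}
Let $n\ge2$ and let $\Lambda\in\Mnn\setminus\{0\}$ be singular. There exist $\K$ satisfying $(H_3)$ with $\K_\infty=\{t\Lambda:t\ge0\}$, a bounded $C^1$ domain $\Omega$, a stress $\sigma^*\in\KK\setminus\Ks$, and a compact set $Z\subset\dom$ with $\hn(Z)=0$, such that:
\begin{itemize}
\item[(a)] $\sigma^*$ is bounded outside each neighborhood of $Z$;
\item[(b)] for each $M>0$, $M\sigma^*\in\K$ a.e.\ in some neighborhood of $Z$.
\end{itemize}
\end{theorem}

We first work in the plane, below a graph $x_2=\gamma(x_1)$ which will be raised infinitely many times. In Subsections~\ref{ss:ops} and~\ref{ss:casc}, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{Faces, slips and layers}\label{ss:ops}
For a slope $s$, put $N_s:=(-s,1)$ and $t_s:=(1,s)$. A \emph{face} consists of a slope $s$, a width $X>0$, a traction $g\in\R^2$ and a velocity $w\in\R^2$. It stands for a straight part of the boundary with horizontal length $X$, on which $\sigma N_s=g$. Its \emph{force} is $Xg$ and its \emph{power} is $Xg\cdot w$. We use two operations on a face.

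A \emph{slip} replaces $w$ by $w+a$, where $a\cdot g=0$.

A \emph{layer} is given by a positive, $1$--periodic, piecewise affine function $\psi$ and a stress field $\tau$ in the strip $\{sx_1<x_2<sx_1+\psi(x_1)\}$. The field is bounded, piecewise smooth, divergence free and invariant under translation by $t_s$. Its traction is $g$ on the lower side and is constant on each segment of the upper side. The layer replaces the face by the segments of one period of the upper side. They keep the velocity $w$, and a segment of horizontal length $\theta$ receives the width $\theta X$. The total force is preserved.

For example, if $s'<s<s''$, any constant matrix $\tau$ with $\tau N_s=g$ \emph{splits} the face into two faces with slopes $s',s''$ and tractions $\tau N_{s'},\tau N_{s''}$. The second has width $X(s-s')/(s''-s')$.

For small $\eps>0$ we introduce the cone
$$\Cc_\eps:=\{\tau\in\mathbb M^2_{\rm sym}:\ (1+\eps)|\tau_{12}|-\eps\tau_{11}\le\tau_{22}\le(\eps+2\eps^2)\tau_{11}\}.$$
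Writing $\Sigma(m,q):=\left(\begin{smallmatrix}1&m\\m&q\end{smallmatrix}\right)$, it is generated by $\Sigma_\pm^\eps:=\Sigma(\pm2\eps,\eps+2\eps^2)$ and $\Sigma(0,-\eps)$. The following facts are checked directly:
\begin{gather}
\Cc_{\eps'}\subset\Cc_\eps\ \text{ if }\eps'\le\eps,\qquad\bigcap_{\eps>0}\Cc_\eps=\{t\,e_1\otimes e_1:t\ge0\},\qquad\Sigma^\eps_\pm N_{\pm\eps}=\eps(\pm1,1),\label{eq:c1}\\
|\tau N_s|\le C\eps\,\tau_{11}\quad\text{if }\tau\in\Cc_\eps,\ |s|\le4\eps.\label{eq:c2}
\end{gather}
At $t_s\otimes t_s$, the two inequalities defining $\Cc_\eps$ have slack $(\eps-|s|)(1-|s|)$ and $\eps+2\eps^2-s^2$. Hence $t_\eps\otimes t_\eps\in\Cc_\eps$, and
\begin{equation}\label{eq:c3}
\Cc_\eps\text{ contains the ball of center $t_s\otimes t_s$ and radius $\delta\eps/C$ if }|s|\le(1-\delta)\eps.
\end{equation}

The next lemma concentrates the force of a face on one or two smaller faces.

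\begin{lemma}\label{lem:arch}
Let $0<\delta\le1$, and consider a face with slope $s\in[0,(1-\delta)\eps]$ and traction $g=\sum_i\theta^ig^i$, the sum having one or two terms. Assume that $0<\theta^i\le\delta/12$ and $g^i=\tau^iN_{s^i}$, where $-4\eps\le s^i<s$, $\tau^i\in\Cc_\eps$ and $\tau^i_{22}\ge\eps\tau^i_{11}>0$.

Then some layer produces faces with slopes $s^i$, widths $\theta^iX$ and tractions $g^i$, and a bounded number of other faces, which have zero traction and slopes in $[0,\eps]$. Its stress lies in $\Cc_\eps$ and satisfies $\eps\tau_{11}\le C\delta^{-1}\max_i|g^i|$.
\end{lemma}

\begin{proof}
The layer is a slab of unit thickness parallel to the face, with one triangular tooth per period for each $i$.

The right side of the $i$--th tooth has slope $s^i$ and horizontal length $\theta^i$, and its left side has slope $\eps$. Its horizontal length is at most $\theta^i(1+5/\delta)\le1/2$, so the teeth fit in a period. The matrix $\tau^i$ is positive definite. Set
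$$d:=\tau^iN_\eps,\qquad \hat\tau^i:=\tau^i-\frac{d\otimes d}{d\cdot N_\eps}.$$
Then $0\le\hat\tau^i\le\tau^i$ and $\hat\tau^iN_\eps=0$. So $\hat\tau^i$ is a nonnegative multiple of $t_\eps\otimes t_\eps$ and belongs to $\Cc_\eps$. Since $|d_1|\le3\eps\tau_{11}^i$ and $d_2\ge(\eps-2\eps^2)\tau^i_{11}$, the line through the apex with direction $d$ is steeper than both sides. It cuts the tooth in two. We put $\tau^i$ in the right part and $\hat\tau^i$ in the left part. This field is divergence free, with traction $g^i$ on the right side and $0$ on the left side. Moreover $|g^i|\ge(\eps-8\eps^2)\tau^i_{11}$.

Let $\tilde g$ be the traction on the bases of the teeth, extended by zero to the rest of the top of the slab. It is periodic and piecewise constant. Its mean is $g$ by the divergence theorem, and $|\tilde g|\le C\max|g^i|$ by \eqref{eq:c2}.

Take orthonormal coordinates in which the slab is $\{-1<y_2<0\}$. The divergence free field $\operatorname{cof}D^2\Phi$, with $\Phi=\Phi_+(y_1+y_2)+\Phi_-(y_1-y_2)$, has traction $\Phi_+''\,(-1,1)+\Phi_-''\,(1,1)$ on $y_2=0$. As $\tilde g-g$ has zero mean, we can choose periodic $\Phi_\pm\in W^{2,\infty}$ so that this traction matches $\tilde g-g$. We multiply $\Phi$ by a cut--off function of $y_2$ and add a constant stress with traction $g$. This gives a divergence free field in the slab, bounded by $C\max|g^i|$, with traction $\tilde g$ on the top and $g$ on the bottom. Finally we add $C(\delta\eps)^{-1}\max|g^i|\;t_s\otimes t_s$. The tractions are unchanged, and by \eqref{eq:c3} the sum lies in $\Cc_\eps$.
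\end{proof}

\subsection{The cascade}\label{ss:casc}
Let $k_0$ be a large integer. For $j=16k+i$, with $k\ge k_0$ and $0\le i\le15$, define
$$\eps_j:=2^{-k},\qquad\kappa_j:=k^{-8-i},\qquad F_{j+1}:=k^{-4}F_j,\qquad X_j:=F_j^2/\kappa_j,\qquad\lambda_j:=F_j/X_j,$$
starting from $j_0:=16k_0$ and $F_{j_0}:=k_0^{-14}$. Since $\lambda_j=\kappa_j/F_j$,
\begin{equation}\label{eq:lam}
\lambda_{j+1}=k^3\lambda_j\ \text{ if }i<15,\qquad\lambda_{j+1}\ge\tfrac12k^{19}\lambda_j\ \text{ if }i=15,\qquad\lambda_j\ge k^6.
\end{equation}
A face is \emph{active of generation $j$} if, for one choice of the sign, it has width $X_j$, slope $\pm\eps_j$, traction $\lambda_j(\pm1,1)$ and power $-\Pi_j<0$, and its velocity satisfies $\pm w_1\le0$ and $|w|\le\Pi_j/F_j$.

\begin{lemma}\label{lem:step}
An active face of generation $j$ with $\Pi_j\le2$ can be transformed, by a bounded number of slips and layers, into an active face of generation $j+1$ and some other faces, called \emph{terminal}, in such a way that:
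\begin{itemize}
\item[(i)] $\Pi_{j+1}=\Pi_j(1+O(k^{-2}))$;
\item[(ii)] the sum of $X(|g|^2+|w|^2)$ over the terminal faces is at most $Ck^{-2}$;
\item[(iii)] each slip $a$ is made on a slope $|s|\le4\eps_j$ and satisfies $a\cdot\tau N_s\le0$ for all $\tau\in\Cc_{\eps_j}$; the sum of $X|a|$ over the slips is at most $Ck^4/\lambda_j$;
\item[(iv)] each stress $\tau$ used satisfies $\tau\in\Cc_{\eps_l}$ and $\eps_l\tau_{11}\le Ck^{12}\lambda_l$, for $l=j$ or $l=j+1$;
\item[(v)] all slopes are at most $2^{-k/2}$ in absolute value.
\end{itemize}
\end{lemma}

\begin{proof}
By the symmetry $x_1\mapsto-x_1$ we may take the sign $+$. We drop the index $j$ and put $c:=k^{-4}$ and $\delta:=k^{-6}$. The first two operations are a slip and a splitting, in this order. We describe the splitting first, because the slip depends on it.

\medskip\noindent{\it Step 1: A splitting.}
Let $\omega:=\eps/(c\kappa)$, so that $2\eps\le\omega\le2^{-k/2}$. We split the face with the stress $(\lambda/\eps)\Sigma_+^\eps$ into the slopes $(1-\delta)\eps$ and $\omega$. The face of slope $\omega$ is terminal. Its width is at most $2\delta c\kappa X$ and its traction is at most $C\lambda/(c\kappa)$, so its force is $O(\delta F)$. The other face has width at least $X/2$ and force $F((1,1)+O(\delta))$. We write this force as $G'+G''$, where
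$$G':=cF(-1,1),\qquad G''=F\big((1+c,1-c)+O(\delta)\big).$$

\medskip\noindent{\it Step 2: The first slip.}
Define $w'$ by $w'\cdot G''=0$ and $w_1'+w_2'=w_1+w_2=-\Pi/F$. As $\delta/c=k^{-2}$,
\begin{equation}\label{eq:w}
w'=\frac{\Pi}{2cF}\big((1,-1)+O(k^{-2})\big),\qquad G'\cdot w'=-\Pi(1+O(k^{-2})).
\end{equation}
Since $w_1\le0$, the vector $w'-w$ is a positive multiple of $(1,-1)$, which is orthogonal to the traction. For $\tau\in\Cc_\eps$,
$$(1,-1)\cdot\tau N_\eps=(1+\eps)\tau_{12}-\eps\tau_{11}-\tau_{22}\le0.$$
We make the slip $w'-w$ on the active face, and then the splitting of Step~1. Using $\lambda^2X=\kappa$ and $X/F^2=1/\kappa$, we see that the face of slope $\omega$ contributes at most $C\delta/c=Ck^{-2}$ to (ii).

\medskip\noindent{\it Step 3: Removing the force $G''$.}
We have $\Sigma_-^\eps N_y=(-2\eps-y,\ \eps+2\eps^2+2\eps y)$. This is a positive multiple of $G''$ for some $y=-\eps(3+o(1))$, where $o(1)\to0$ as $k\to\infty$. Also, $\Sigma(-\eps,\eps)$ belongs to $\Cc_\eps$, and $\Sigma(-\eps,\eps)N_0$ is a positive multiple of $G'$. We apply Lemma~\ref{lem:arch} to the face of slope $(1-\delta)\eps$ and obtain two faces of width $\delta X/24$. One has slope $y$ and force $G''$, and the other has slope $0$ and force $G'$. The stresses satisfy $\eps\tau_{11}\le C\lambda/\delta^2=Ck^{12}\lambda$.

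On the face of slope $y$ we make the slip $-w'$, which is orthogonal to $G''$. We check the sign in (iii) on the generators of $\Cc_\eps$. We have $w'\cdot\Sigma^\eps_-N_y=0$, while
$$\Sigma_+^\eps N_y=\eps((5,1)+o(1)),\qquad\Sigma(0,-\eps)N_y=\eps((3,-1)+o(1))$$
have positive scalar product with $w'$ by \eqref{eq:w}. This face is now terminal, with zero velocity. It contributes at most $CF^2/(\delta X)=Ck^6\kappa\le Ck^{-2}$ to (ii).

\medskip\noindent{\it Step 4: The next active face.}
We apply Lemma~\ref{lem:arch} to the horizontal face with force $G'$, with $\eps_{j+1}$ and $1$ in place of $\eps$ and $\delta$. We take $s^1=-\eps_{j+1}$, a multiple of $\Sigma_-^{\eps_{j+1}}$ for $\tau^1$, and
$$\theta^1=\frac{24X_{j+1}}{\delta X}=\frac{24\,\kappa_j}{k^2\kappa_{j+1}}\le\frac{24}k\le\frac1{12}.$$
The new face has width $X_{j+1}$, force $G'=F_{j+1}(-1,1)$ and velocity $w'$. By \eqref{eq:w} it is active with the sign $-$, and (i) holds. The stresses satisfy $\eps_{j+1}\tau_{11}\le C\lambda_{j+1}$.

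\medskip\noindent{\it Step 5: The faces with zero traction.}
The remaining faces have zero traction, velocity $w'$, slopes in $[0,\eps]$ and total width at most $X$. On them we only use the zero stress. If $\Sigma(m,q)\in\Cc_\eps$ and $s=\pm4\eps$, then $\Sigma(m,q)N_s=(m-s,q-ms)$ with $\mp(m-s)\ge2\eps\ge|q-ms|$. So a slip on the slope $\pm4\eps$ has the sign required in (iii) as soon as $\pm a_1\ge|a_2|$.

We split each face into the slopes $\pm4\eps$, and slip to the velocities $\pm2|w'|e_1$. Next we split the slope $\pm4\eps$ into $\mp4\eps$ and $\pm\sqrt\eps$. On the slope $\mp4\eps$ we slip to the velocity $0$. All these slips have the right sign, and all the resulting faces are terminal. Those with nonzero velocity have total width at most $8\sqrt\eps X$. They contribute at most $C\sqrt\eps/(c^2\kappa)\le C2^{-k/2}k^{31}\le Ck^{-2}$ to (ii).

Finally, every slip has size $O(1/(cF))$ and is made on a width at most $X$. This gives the bound in (iii).
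\end{proof}

We start from the active face of generation $j_0$ with sign $+$ and velocity $(0,-1/F_{j_0})$, so that $\Pi_{j_0}=1$. If $k_0$ is large, (i) keeps $\Pi_j$ in $[1/2,2]$, and Lemma~\ref{lem:step} can be iterated forever.

Let $R_k:=C_0k^{12}\lambda_{16k+15}$, with $C_0\ge1$ the constant in (iv), and let $\mathbf G$ be the closed convex hull of
$$\bigcup_{k\ge k_0}\{\tau\in\Cc_{2^{-k}}:\ 2^{-k}\tau_{11}\le kR_k\}.$$
If $\tau$ is a stress used in generation $16k+i$, then $k\tau\in\mathbf G$. The set $\mathbf G$ is unbounded, and for each $k$ it is contained in the sum of $\Cc_{2^{-k}}$ and a ball. By \eqref{eq:c1}, its recession cone is the ray generated by $e_1\otimes e_1$.

Consider a slip of generation $16k+i$. By (iii) and \eqref{eq:c1}, it does nonpositive work against the sets of index at least $k$ in the union above. By \eqref{eq:c2}, we get $\sup_{\tau\in\mathbf G}a\cdot\tau N_s\le CkR_{k-1}|a|$, where $R_{k_0-1}:=0$. From (iii) and \eqref{eq:lam} we deduce
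\begin{equation}\label{eq:diss}
\sum_{\text{slips}}X\Big(|a|+\sup_{\tau\in\mathbf G}a\cdot\tau N_s\Big)\le C\sum_{k\ge k_0}\frac{k^4(1+kR_{k-1})}{\lambda_{16k}}\le C\sum_{k\ge k_0}k^{-2}\le\frac C{k_0}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gap}}
\noindent{\it Step 1: Realization of the operations.}
At each stage we have a smooth function $\gamma$, bounded fields $\sigma$ and $v$ on $D:=\{x_2<\gamma(x_1)\}$, bounded functions $g$ and $w$ on $\R$, and a bounded measure $\pi$ on $\overline D$. They satisfy
\begin{equation}\label{eq:id}
\int_D\sigma:\E\phi=\int_\R g\cdot\phi\de x_1,\qquad\int_\R w\cdot\tau N_{\gamma'}\de x_1-\int_Dv\cdot\diver\tau=\int\tau:\mathrm d\pi
\end{equation}
for all vector fields $\phi$ and symmetric matrix fields $\tau$ of class $C^1_c(\R^2)$. In the integrals over $\R$, these test fields are evaluated on the graph. Each face is \emph{carried} by a finite union of open intervals, on which $\gamma'$, $g$ and $w$ equal its slope, traction and velocity.

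Initially, $\gamma(x_1)=\eps_{j_0}x_1$, $\sigma=(\lambda_{j_0}/\eps_{j_0})\Sigma_+^{\eps_{j_0}}$, $v=w=(0,-1/F_{j_0})$ and $\pi=0$. The first active face is carried by an interval $J$ of length $X_{j_0}$, so that
\begin{equation}\label{eq:pow}
\int_Jg\cdot w\de x_1=-1.
\end{equation}

To realize a slip, we add $a$ to $w$ on the carrying set. We add to $\pi$ the measure $a\odot N_s\de x_1$ on the graph over that set.

To realize a layer $(\psi,\tau)$ on a carrying interval $I$, choose a smooth periodic function $0<\tilde\psi\le\psi$ which equals $\psi$ outside small neighborhoods of the vertices, with $|\tilde\psi'|\le2\operatorname{Lip}\psi$. Choose $\chi_I\in C_c^\infty(I;[0,1])$ equal to $1$ on most of $I$. For small $h$, we add $\chi_I\,h\tilde\psi(\cdot/h)$ to $\gamma$. In the added region, $\sigma$ is the field $\tau$ rescaled by the factor $h$, and $v$ is the constant velocity of the face. We let $g$ be the traction on the new graph, and leave $w$ and $\pi$ unchanged. The new faces are carried by intervals on which $\chi_I=1$ and $\tilde\psi(\cdot/h)=\psi(\cdot/h)$. The rest of $I$ is \emph{exceptional} and is never modified again.

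Both operations preserve \eqref{eq:id}. They also preserve \eqref{eq:pow}: a slip is orthogonal to $g$, and a layer preserves $\int_Ig$ while $w$ is constant on $I$.

For a given layer, $\sigma$, $v$ and the new $g$ are bounded independently of $\tilde\psi$, $\chi_I$ and $h$. The exceptional set and the added region can be made as small as we wish. Shrinking the carrying sets if necessary, we may therefore arrange that:
\begin{itemize}
\item each face is carried by a set whose measure lies between one half of its width and its width;
\item the integrals of $|g|^2+|w|^2$ over the exceptional sets, and of $|\sigma|^2+|v|^2$ over the added regions, have finite sums;
\item in generation $j=16k+i$, the function $\gamma$ changes by at most $C2^{-k/2}$ in $C^1$ (by (v));
\item the set $J_j$ carrying the $j$--th active face satisfies $\overline{J_{j+1}}\subset J_j$, and generation $j$ strictly increases $\gamma$ on $\overline{J_{j+1}}$.
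\end{itemize}

\medskip\noindent{\it Step 2: The limit.}
The graphs converge in $C^1$ to a function $\gamma$, and the limit fields $\sigma,v$ are square integrable on bounded sets. Outside the compact null set $J_\infty:=\bigcap_j\overline{J_j}$, the functions $g$ and $w$ are eventually constant in $j$. By (ii), their limits belong to $L^2(J)$. At the beginning of generation $j$, they agree with these limits outside $J_j$, and
$$\int_{J_j}|g|\le2F_j\to0,\qquad\int_{J_j}|w|\le\frac2{\lambda_j}\to0.$$
So they converge in $L^1(J)$. By \eqref{eq:diss} the measures $\pi$ converge in norm, and \eqref{eq:id} holds in the limit. In contrast, the part $-\Pi_j|J_j|/X_j\le-1/4$ of \eqref{eq:pow} which is carried by $J_j$ disappears. The limit functions thus satisfy
\begin{equation}\label{eq:loss}
\int_Jg\cdot w\de x_1+1\ge\frac14.
\end{equation}

\medskip\noindent{\it Step 3: Conclusion.}
The statement is invariant under rotations and under $(\K,\sigma^*)\mapsto(-\K,-\sigma^*)$. So we may assume that $\Lambda$ is diagonal, with $\Lambda_{11}=1$ and $\Lambda_{nn}=0$. We identify the plane used so far with the $(x_1,x_n)$--plane, denote the other variables by $x''$, and set
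$$\iota(\tau):=\tau_{11}\Lambda+2\tau_{12}\,e_1\odot e_n+\tau_{22}\,e_n\otimes e_n,\qquad\K:=\iota(\mathbf G)+\overline{B_1}.$$
Then $\K$ satisfies $(H_3)$, and $\K_\infty$ is the ray generated by $\Lambda$. Let $\Omega$ be a bounded $C^1$ domain which agrees with $\{x_n<\gamma(x_1)\}$ in a large cube. Let $\chi=\chi_1(x_1,x_n)\chi_2(x'')$ be a cut--off function supported in that cube. Here $\chi_1=1$ near the region between the initial and the final graph over $\overline J$, and $\chi_2\not\equiv0$ is independent of $k_0$. If $n=2$, we take $\chi_2=\int\chi_2=\int\chi_2^2=1$. Define
$$\sigma^*:=\chi\,\iota(\sigma),\qquad V:=(\chi v,\ v\odot\nabla\chi,\ \chi w).$$
The field $\iota(\sigma)$ is independent of $x''$, so it is divergence free and has the same traction as $\sigma$. Hence $\sigma^*\in\KK$.

For $\tau\in C^\infty(\Ob;\K)$, the second identity in \eqref{eq:id} and \eqref{eq:diss} give
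$$\langle V,\tau\rangle=\iint\chi\,\tau:\mathrm d\pi\de x''\le\frac C{k_0}\int\chi_2\de x''.$$
On the other hand,
$$\langle V,\sigma^*\rangle=\Big(\int_\R\chi_1^2\,g\cdot w\de x_1-\int_Dv\cdot\sigma\nabla(\chi_1^2)\Big)\int\chi_2^2\de x''.$$
The bracket vanishes for the initial configuration, where $\sigma$ and $v$ are constant. The construction changes it only through $\int_Jg\cdot w$, so it is at least $1/4$ by \eqref{eq:loss}. For $k_0$ large, $V$ therefore separates $\sigma^*$ from $\Ks$.

Finally, let $Z:=\{x\in\dom\cap\operatorname{supp}\chi:\ x_1\in J_\infty\}$. Inside $\operatorname{supp}\chi$, the regions added after generation $j$ lie in any given neighborhood of $Z$ once $j$ is large. This gives (a). The set $Z$ lies strictly above the graph of each finite stage. So for each $k$, some neighborhood of $Z$ meets only regions in which $k\sigma\in\mathbf G$. This gives (b). \qed

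\begin{remark}
In this example all the sets $\K\nu$ are closed, so the closure in Definition~\ref{def:var} plays no role. If $\Lambda\nu\ne0$, this follows from \cite[Theorem~9.1]{Rock}. If $\Lambda\nu=0$, then $\iota(\mathbf G)\nu$ is a linear space, because $\mathbf Ge_2=\R^2$.
\end{remark}

\section{Variational solutions}

\subsection{Solutions attached to a class of stresses}
We call a closed convex set $\CC$ with $\Ks\subset\CC\subset\KK$ \emph{admissible} if every $\sigma\in\CC$ satisfies $\sigma\nu\in\overline{\K\nu}$ a.e., and satisfies \eqref{eq:CI} for each triple $V$ which is bounded above on $\CC$. By Lemma~\ref{lem:dual}, $\Ks$ is admissible.

We define an operator $\mathcal A_\CC$ in $\mathbb H$ by declaring that $(-\diver\sigma,-\A\eta)\in\mathcal A_\CC(v,\sigma)$ if
\begin{equation}\label{eq:op}
\sigma\in\CC\quad\text{and}\quad\langle V,\tau-\sigma\rangle\le0\ \text{ for all }\tau\in\CC,\qquad\text{where }V=(v,\eta,-S^{-1}\sigma\nu).
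\end{equation}

\begin{lemma}\label{lem:op}
The operator $\mathcal A_\CC$ is maximal monotone, and it determines $\CC$. Its domain contains every $(v_0,\sigma_0)\in H^1(\Omega;\Rn)\times\CC$ with $Sv_0+\sigma_0\nu=0$. In particular, it contains $C_c^\infty(\Omega;\Rn\times\K)$, and its closure is $L^2(\Omega;\Rn\times\K)$.
\end{lemma}

\begin{proof}
For two elements of the graph, \eqref{eq:op} gives $\langle V-\hat V,\sigma-\hat\sigma\rangle\ge0$, that is,
$$-\int_\Omega(v-\hat v)\cdot\diver(\sigma-\hat\sigma)-\int_\Omega(\eta-\hat\eta):(\sigma-\hat\sigma)\ge\int_\dom S(w-\hat w)\cdot(w-\hat w)\ge0.$$
So $\mathcal A_\CC$ is monotone. The inclusion $(a,b)\in(\mathrm{Id}+\mathcal A_\CC)(v,\sigma)$ means that $v=a+\diver\sigma$, $\sigma\in\CC$, and $\mathfrak a(\sigma,\tau-\sigma)\ge\ell_{a,b}(\tau-\sigma)$ for all $\tau\in\CC$, where
\begin{gather*}
\mathfrak a(\sigma,\tau):=\int_\Omega(\A^{-1}\sigma:\tau+\diver\sigma\cdot\diver\tau)+\int_\dom S^{-1}\sigma\nu\cdot\tau\nu,\\
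\ell_{a,b}(\tau):=\int_\Omega(\A^{-1}b:\tau-a\cdot\diver\tau).
\end{gather*}
The form $\mathfrak a$ is continuous and coercive on $\XX$. By the Lions--Stampacchia theorem \cite{LS}, this variational inequality has a unique solution for every right--hand side in $\XX^*$, and the solution depends continuously on it. This proves maximality.

Every $\sigma\in\CC$ is the solution for the right--hand side $\mathfrak a(\sigma,\cdot)$. The forms $\ell_{a,b}$ separate the points of $\XX$, so they are dense in $\XX^*$. Hence $\CC$ is the closure in $\XX$ of the set of stresses occurring in $D(\mathcal A_\CC)$.

For the assertion on the domain, take $\eta=\E v_0$, which makes $V$ the zero form.
\end{proof}

\begin{proposition}\label{prop:ex}
Assume $(H_1)$--$(H_5)$, and let $\CC$ be admissible with $\sigma_0\in\CC$. Let $U=(v,\sigma)$ be the Lipschitz solution of
\begin{equation}\label{eq:evol}
\dot U+\mathcal A_\CC U\ni(f,0),\qquad U(0)=(v_0,\sigma_0).
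\end{equation}
Then $u:=u_0+\int_0^tv\de s$, $e:=\A^{-1}\sigma$ and $p:=\E u-e$ form a variational solution, and $U$ is an entropic--dissipative solution.
\end{proposition}

\begin{proof}
For a.e.\ $t$ we have $\dot v-\diver\sigma=f$, and \eqref{eq:op} holds with $V=(v,\dot e,w)$ and $w=-S^{-1}\sigma\nu$. Thus $V$ is bounded above on $\CC$. By Lemma~\ref{lem:dual}, $v\in BD(\Omega)$ and $H(\pi_V)(\Ob)\le\langle V,\sigma\rangle$.

By \eqref{eq:CI} with $\varphi=1$ and \eqref{eq:maj}, the reverse inequality holds too, and there is equality a.e.\ in \eqref{eq:maj}. This is condition (3) of Definition~\ref{def:var}. Applying \eqref{eq:CI} to $\varphi$ and to $\|\varphi\|_\infty-\varphi$, we obtain
\begin{equation}\label{eq:loc}
\langle V,\varphi\sigma\rangle=\int_{\Ob}\varphi\de H(\pi_V)\qquad\text{for all }0\le\varphi\in C^\infty(\Ob).
\end{equation}
For $\varphi\in C_c^\infty(\Omega)$ this is the flow rule (2). For $\varphi=1$ it reads
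\begin{equation}\label{eq:en}
\frac{\mathrm d}{\mathrm dt}\frac12\|U\|^2+H(\pi_V)(\Ob)+\int_\dom Sw\cdot w=\int_\Omega f\cdot v,
\end{equation}
which is the energy balance (4). As $U$ is Lipschitz and $H\ge c|\cdot|$, \eqref{eq:en} bounds $w$ in $L^2(\dom)$ and $\dot p=\E v-\dot e$ in $\mathcal M_b(\Omega)$, uniformly in time. The required regularity follows.

Now let $\xi=(z,\tau)\in\Rn\times\K$ and $\varphi\ge0$. The triple $(z,0,z)$ is the zero form. So \eqref{eq:dual} and \eqref{eq:loc} give $\langle V-(z,0,z),\varphi(\sigma-\tau)\rangle\ge0$, that is,
$$\int_\Omega\Big(\frac\varphi2\,\partial_t|U-\xi|^2+(\sigma-\tau):((v-z)\odot\nabla\varphi)-\varphi f\cdot(v-z)\Big)\le\int_\dom\varphi\,(w-z)\cdot(\sigma-\tau)\nu.$$
Moreover
$$(w-z)\cdot(\sigma-\tau)\nu=-S_1(w-z)\cdot(w-z)-(w-z)\cdot(\tau\nu+Sz)\le Q(\tau\nu+Sz).$$
Integrating in time gives \eqref{eq:ent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}
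Take $\K$, $\Omega$, $\sigma^*$ and $Z$ from Theorem~\ref{thm:gap}. Let $\CC^*$ be the closed convex hull in $\XX$ of $\Ks$ and of all the $\K$--valued fields $\psi\sigma^*$ with $0\le\psi\in C^\infty(\Ob)$. Since $\sigma^*\in\CC^*$, we have $\CC^*\ne\Ks$.

\medskip\noindent{\it Step 1: The class $\CC^*$ is admissible.}
Let $V$ be bounded above on $\CC^*$ by a constant $C_V$. By Lemma~\ref{lem:dual}, it suffices to consider a generator $\tau=\psi\sigma^*$. Let $\zeta_l\in C^\infty(\Ob;[0,1])$ be equal to $1$ near $Z$ and supported within distance $1/l$ of $Z$.

By (a) and Theorem~\ref{thm:dens}, $(1-\zeta_l)\tau\in\Ks$. Hence $\tau\nu\in\overline{\K\nu}$ a.e., and for $\varphi\ge0$,
$$\langle V,\varphi(1-\zeta_l)\tau\rangle\le\int_\Omega\varphi\de H(\pi_V)+\int_\dom\varphi(1-\zeta_l)\,\tau\nu\cdot(w-v).$$
By (b), for each $M>0$ the field $M\varphi\zeta_l\tau$ belongs to $\CC^*$ when $l$ is large. Hence $\langle V,\varphi\zeta_l\tau\rangle\le C_V/M$. We add the two inequalities and let $l\to\infty$, using $\hn(Z)=0$, \eqref{eq:maj} and Fatou's lemma. Letting then $M\to\infty$ gives \eqref{eq:CI} for $\tau$.

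\medskip\noindent{\it Step 2: Two solutions.}
By Lemma~\ref{lem:op}, $\mathcal A_{\Ks}$ and $\mathcal A_{\CC^*}$ are distinct maximal monotone operators whose domains have the same closure. By Subsection~\ref{ss:mm}, they generate distinct semigroups of contractions on $L^2(\Omega;\Rn\times\K)$. By the semigroup property, these already differ at some time in $(0,T]$. By density, they differ on some datum in $C_c^\infty(\Omega;\Rn\times\K)$. Proposition~\ref{prop:ex}, applied to this datum with $\CC=\Ks$ and with $\CC=\CC^*$, gives the two solutions. \qed

\section{Entropic--dissipative solutions}

Let $U_0\in L^2(\Omega;\Rn\times\K)$ and $f\in L^2(\Omega\times(0,T);\Rn)$. Approximate them in $L^2$ by smooth compactly supported data, with $\K$--valued stresses. By \eqref{eq:contr}, the corresponding solutions of \eqref{eq:evol} with $\CC=\Ks$ converge in $C([0,T];\mathbb H)$ to a function $U^{\rm sm}$. By Proposition~\ref{prop:ex}, $U^{\rm sm}$ is an entropic--dissipative solution. Thus existence holds for every $\K$. For uniqueness we double the time variable, as in B\'enilan's theory of integral solutions \cite{Ben}.

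\begin{proposition}\label{prop:uni}
If $\KK=\Ks$, every entropic--dissipative solution $U$ coincides with $U^{\rm sm}$.
\end{proposition}

\begin{proof}
\noindent{\it Step 1: Non constant test fields.}
Fix $0\le\theta\in C_c^\infty([0,T))$. For a function $g$ of time with initial datum $g_0$, put
$$\bar g:=\int_0^T\theta g\de t,\qquad g^\circ:=-\theta(0)g_0-\int_0^T\dot\theta g\de t.$$
Take $\varphi=\theta(t)\phi(x)$ in \eqref{eq:ent} and expand. Since $Q(\tau\nu+Sz)-\tau\nu\cdot z=Q(\tau\nu-S^Tz)$, we get
$$m(\phi)+\ell_1(\phi z)+\ell_2(\phi\tau)+\bar1\int_\dom\phi\,Q(\tau\nu-S^Tz)\ge0,$$
where
\begin{gather*}
m(\phi):=\int_\Omega\Big(\phi\,\overline{f\cdot v}-\frac\phi2(|U|^2)^\circ-\overline{\sigma v}\cdot\nabla\phi\Big),\\
\ell_1(z):=\int_\Omega\big((v^\circ-\bar f)\cdot z+\bar\sigma:\E z\big),\qquad\ell_2(\tau):=\int_\Omega\big(\A^{-1}\sigma^\circ:\tau+\bar v\cdot\diver\tau\big).
\end{gather*}
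Nonnegative distributions are measures, and $\K$ contains a ball. So $m$, $\ell_1$ and $\ell_2$ are measures supported in $\Ob$. Let now $(z,\tau)\in C^\infty(\Ob;\Rn\times\K)$. We freeze these fields on the supports of a partition of unity, sum the inequalities, and let the mesh tend to zero. This gives
\begin{equation}\label{eq:test}
m(1)+\ell_1(z)+\ell_2(\tau)+\bar1\int_\dom Q(\tau\nu-S^Tz)\ge0.
\end{equation}

\medskip\noindent{\it Step 2: The initial datum.}
Let $\varrho_h\in C_c^\infty(0,h)$ be standard mollifiers, and put $g_h(t):=\int\varrho_h(s-t)g(s)\de s$. Choose $\theta(t)=\int_t^\infty\varrho_h$. Then $g^\circ=g_h(0)-g_0$, and the barred terms tend to $0$ as $h\to0$. So \eqref{eq:test} yields $\limsup_h\int\varrho_h\|U-\xi\|^2\de s\le\|U_0-\xi\|^2$ for all smooth $\xi=(z,\tau)$. Letting $\xi\to U_0$, we find
\begin{equation}\label{eq:init}
\lim_{h\to0}\int\varrho_h(s)\|U(s)-U_0\|^2\de s=0.
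\end{equation}

\medskip\noindent{\it Step 3: The mollified solution.}
Choose $\theta=\varrho_h(\cdot-t)$ with $0<t<T-h$, so that $\bar g=g_h(t)$ and $g^\circ=\dot g_h(t)$. Take $\tau=0$ in \eqref{eq:test}. Compactly supported fields $z$ give $\diver\sigma_h=\dot v_h-f_h$. General fields $z$ then give $\langle\sigma_h\nu,z\rangle\ge-m(1)-C\|z\|^2_{L^2(\dom)}$. Hence $\sigma_h\nu\in L^2(\dom)$, and $\sigma_h(t)\in\KK$.

Now \eqref{eq:test} involves only the boundary values of $z$, and it extends to all $z\in L^2(\dom;\Rn)$. Put $w_h:=-S^{-1}\sigma_h\nu$ and $V_h:=(v_h,\A^{-1}\dot\sigma_h,w_h)$, and choose $S^Tz=\tau\nu+2S_1w_h$. We obtain
\begin{equation}\label{eq:moll}
\langle V_h,\tau\rangle+\int_\dom Sw_h\cdot w_h\le m(1)=\int_\Omega(f\cdot v)_h-\frac12\frac{\mathrm d}{\mathrm dt}(\|U\|^2)_h\qquad\text{for all }\tau\in\Ks.
\end{equation}

\medskip\noindent{\it Step 4: Comparison.}
Let $\hat U=(\hat v,\hat\sigma)$ solve \eqref{eq:evol} with $\CC=\Ks$ and smooth compactly supported data $\hat U_0,\hat f$, and let $\hat V$ be its triple. Since $\sigma_h\in\KK=\Ks$, we have $\langle\hat V,\sigma_h-\hat\sigma\rangle\le0$. We add this to \eqref{eq:moll} with $\tau=\hat\sigma$. The boundary terms sum to $\int_\dom S(w_h-\hat w)\cdot(w_h-\hat w)\ge0$. Using the two equations of motion, the remaining terms give
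$$\frac{\mathrm d}{\mathrm dt}\frac12\int\varrho_h(s-t)\|U(s)-\hat U(t)\|^2\de s\le\int\varrho_h(s-t)\int_\Omega(f(s)-\hat f(t))\cdot(v(s)-\hat v(t))\de s.$$
We integrate in time and let $h\to0$. By \eqref{eq:init}, for a.e.\ $t$,
$$\frac12\|U(t)-\hat U(t)\|^2\le\frac12\|U_0-\hat U_0\|^2+\int_0^t\!\!\int_\Omega(f-\hat f)\cdot(v-\hat v)\de s.$$
Letting $(\hat U_0,\hat f)\to(U_0,f)$ gives $U=U^{\rm sm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Theorem~\ref{thm:dens}, $\KK=\Ks$. Assertion (1) follows from Proposition~\ref{prop:uni} and the construction of $U^{\rm sm}$.

Under $(H_5)$, Proposition~\ref{prop:ex} with $\CC=\Ks$ gives a variational solution which is entropic--dissipative. Conversely, let $(u,e,p)$ be any variational solution and put $V=(\dot u,\dot e,w)$. Differentiating the energy balance gives \eqref{eq:en}, that is, $\langle V,\sigma\rangle=H(\pi_V)(\Ob)$ for a.e.\ $t$. By \eqref{eq:dual} this is the supremum of $V$ over $\Ks$, and $\sigma(t)\in\KK=\Ks$. So \eqref{eq:op} holds, and $(\dot u,\sigma)$ is the unique Lipschitz solution of \eqref{eq:evol}. This determines $u$, $e$ and $p$.
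\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If (1) holds, every $\K$ with $\K_\infty\subset\Cc$ satisfies $(R_1)$, and Theorem~\ref{thm:pos} gives (2) and (3). If $\Cc$ contains a singular matrix $\Lambda\ne0$, Theorem~\ref{thm:neg} contradicts both (2) and (3).
\end{proof}

\end{document}
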